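\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\P{\mathbb P}
\def\TT{\mathcal T}
\def\OO{\mathcal O}
\def\EE{\mathcal E}
\def\cA{\mathcal A}
\def\WW{\mathcal W}
\def\pa{\partial}
\def\ol{\overline}
\def\one{\mathbf 1}

\title{The stochastic web of a charged particle in a magnetic field
and a weak Gaussian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a classical charged particle in the plane, subject to a constant
magnetic field and a weak Gaussian random potential. In the drift approximation
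all its trajectories are bounded. Fogler, Dobin, Perel and Shklovskii \cite{FDPS}
predicted that the separatrix layers of the true motion nevertheless join into an
infinite stochastic web. We prove that this web exists. At every positive energy
and for every sufficiently weak potential there are, almost surely, trajectories
following any prescribed path in a supercritical percolation cluster. In
particular, some trajectories escape with positive speed. The same proof shows
that a rapid periodic Gaussian perturbation of any nonzero amplitude creates
ballistic trajectories in a steady Gaussian flow.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to prove that a magnetic field does not confine all
trajectories of a particle in a weak, smooth, planar random potential. Without
the potential the particle moves on a circle. A weak potential makes the centre
of the circle drift, to first order along a level line of a random function, and
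these level lines are bounded \cite{Alexander}. Transport over large distances
can therefore come only from the failure of the drift approximation.

The approximation fails near the saddles of the drift. Their separatrices split
and are replaced by thin chaotic layers, which are usually described by the
separatrix map \cite{ZF,PT}. In a periodic medium the separatrices may form a
connected net, and the layers then form a \emph{stochastic web} \cite{ZZSUC}. In
a random medium the saddles lie on different levels and there is no such net. In
1997 Fogler, Dobin, Perel and Shklovskii \cite{FDPS} argued that an infinite web
still forms near the percolation level, and they based their theory of classical
magnetotransport on it. Similar pictures are used for random magnetic fields
\cite{EMPW} and for time-dependent random flows \cite{Isichenko}.

These arguments are heuristic, and to our knowledge the existence of even one
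unbounded trajectory has remained open. The conclusion does depend on the kind of
disorder: among sparse hard discs a magnetic field confines every trajectory
\cite{KS}. The closest rigorous works we know concern random potentials without a
magnetic field. Knauf and Schumacher \cite{KnaufS} study asymptotic velocities,
and Enciso, Peralta-Salas and Romaniega \cite{EPR} find horseshoes and invariant
tori for Gaussian potentials. Those invariant sets are compact. The problem here
is to connect infinitely many of them.

The obstacle is that a level line joining two overlapping layers is very long.
It passes near a great many other saddles, so perturbation theory says nothing
about an orbit which tries to follow it. We use instead an exact statement about
areas, which survives any number of saddle passages.

\subsection{The model}

Let $J$ be the rotation by $\pi/2$. We write $D(x,r)$ for the closed disc with
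centre $x$ and radius $r$, and $D(r)=D(0,r)$. In suitable units the equation of
motion and the energy level are
\begin{equation}\label{eq:main}
\ddot q=J\dot q-\eps\nabla V(q),\qquad
\tfrac12|\dot q|^2+\eps V(q)=\tfrac12\rho^2,\qquad q\in\R^2 .
\end{equation}
Here $\rho>0$ is the unperturbed Larmor radius. We make two assumptions.
\begin{itemize}
\item[\textbf{H1}] $V=u*\xi$, where $\xi$ is white noise on $\R^2$ and $u$ is a
$C^\infty$ function with compact support.
\item[\textbf{H2}] The function $u$ is radial and nonnegative, and $\int u=1$.
\end{itemize}
We choose the unit of length so that $D(1)$ is the smallest disc containing the
support of $u$.

\section{The drift approximation: known results}

For a function $F$ on the plane put
\[
X_F=(\pa_2F,-\pa_1F),\qquad
\ol F(m)=\frac1{2\pi}\int_0^{2\pi}F(m+\rho e_\varphi)\,d\varphi,\qquad
e_\varphi=(\cos\varphi,\sin\varphi).
\]
By a \emph{level line} or \emph{level arc} of $F$ we mean a nonconstant
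trajectory of $X_F$, or a piece of one. It contains no critical point, and it is
oriented so that larger values of $F$ lie on its left.

The guiding centre $z=q+J\dot q$ satisfies $\dot z=\eps X_V(q)$. Averaging over
the Larmor circle gives the drift equation $\dot z=\eps X_{\ol V}(z)$. The field
$\ol V$ is white noise convolved with a smooth, radial, nonnegative kernel of
compact support, so the following result applies to it.

\begin{theorem}[\cite{Alexander}; see also \cite{MV}]\label{thm:drift}
Almost surely all connected components of $\{\ol V\ge0\}$ and of
$\{\ol V\le0\}$ are bounded. The same holds for $V$.
\end{theorem}

Hence every solution of the drift equation is bounded. We quote this theorem only
for comparison, and we do not use it below.

\section{The weak disorder regime}

\begin{theorem}\label{thm:escape}
Assume \textbf{H1} and \textbf{H2}. For every $\rho>0$ there is $\eps_0>0$ with
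the following property. For each $0<\eps<\eps_0$ there is $v_0>0$ such that,
almost surely, \eqref{eq:main} has
\begin{itemize}
\item ballistic solutions: $\liminf_{|t|\to\infty}|q(t)|/|t|\ge v_0$;
\item oscillatory solutions: $\liminf_{t\to\infty}|q(t)|<\infty$ and
$\limsup_{t\to\infty}|q(t)|=\infty$.
\end{itemize}
\end{theorem}

This follows from a description of the web.

\begin{theorem}\label{thm:web}
Assume \textbf{H1} and \textbf{H2}, and fix $\rho>0$ and $p_*<1$. For every
sufficiently small $\eps>0$ there are numbers $L,N$ and a random set
$\WW\subset\Z^2$, determined by $V$, such that:
\begin{itemize}
\item $\WW$ stochastically dominates Bernoulli site percolation with parameter
$p_*$;
\item for every sequence $(n_k)_{k\in\Z}$ in $\WW$ with $|n_{k+1}-n_k|\le1$ there
are a solution of \eqref{eq:main} and times $t_k$ satisfying
\[
\pi N\le t_{k+1}-t_k\le4\pi N,\qquad
|q(t)-Ln_k|\le30L\quad\text{for }t\in[t_k,t_{k+1}].
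\]
\end{itemize}
\end{theorem}

For $p_*$ close to one, Bernoulli percolation almost surely contains a doubly
infinite path all of whose steps go up or to the right \cite{Durrett}. Following
this path, or going back and forth along it, gives Theorem \ref{thm:escape}.
Theorem \ref{thm:web} is proved in Section \ref{sec:web}. Its analogue for
incompressible flows is in Appendix \ref{sec:flows}.

\begin{remark}
Almost surely, for large $r$, no bounded invariant set contains all the initial
conditions in \eqref{eq:main} with $|q|\le r$. In particular, they are not
enclosed by an invariant torus.
\end{remark}

\begin{remark}
We do not prove that the unbounded trajectories have positive measure, nor the
formula for the diffusion coefficient proposed in \cite{FDPS}. Our $L$ has the
form $\exp(C/\eps^2)$, and we give no estimate for $N$ or $v_0$.
\end{remark}

\subsection{Plan of the proof}

\begin{itemize}
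\item Where the potential is not too large, one turn of the particle defines an
area-preserving map with a generating function $S\approx2\pi\eps\ol V$
(Section \ref{sec:normal}).

\item We carry an unstable manifold along an arbitrarily long level arc of $S$.
Each saddle may cut it, but two inequalities between areas persist
(Section \ref{sec:saddle}). The transverse foliation used here is an elementary
case of those of Le Calvez and Tal \cite{LCT}. The areas are fluxes in the sense
of \cite{MMP}, and they play a role like that of the cohomology of a pseudograph
in \cite{Bernard}.

\item We construct a local shape of the potential, with a split separatrix loop,
which we call a \emph{gate}. A level arc between two gates forces a heteroclinic
connection (Section \ref{sec:gates}).

\item Long level arcs cross gates (Section \ref{sec:random}). This is a local
modification argument in the tradition of \cite{Kesten,AG}. Gates are very rare,
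but we arrange that they are much more frequent than the places where $S$ is
undefined.

\item The connections have a direction. A monotonicity argument shows that inside
a large disc one can still go from any gate on a long arc to any other. Comparison
with Bernoulli percolation ends the proof (Section \ref{sec:web}).
\end{itemize}

Constants denoted by $C$ never depend on $\eps$.

\section{Normal form}\label{sec:normal}

\subsection{The generating function}

Let $W$ be any smooth potential in the place of $\eps V$. Write $q=z+re_\varphi$,
so that $\dot q=rJe_\varphi$. Then
\[
\dot z=X_W(q),\qquad \dot\varphi=1+\langle\nabla W(q),e_\varphi\rangle/r .
\]
Where $W$ is small, the energy equation $r^2/2+W(z+re_\varphi)=\rho^2/2$
determines $r=r(z,\varphi)$ near $\rho$. Put $H(z,\varphi)=W(z+re_\varphi)$.
Differentiating the energy equation gives $\nabla_zH=\nabla W(q)/\dot\varphi$, and
so
\[
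dz/d\varphi=X_H(z,\varphi).
\]
A \emph{turn} is a piece of trajectory from $\varphi=0$ to $\varphi=2\pi$. Define
\[
|W|_m=\|W\|_{C^5(D(m,2\rho+1))},\qquad
[W]_m=\max_{|y-m|=\rho}\big(|W(y)|+|\nabla W(y)|\big).
\]

\begin{lemma}\label{lem:S}
There are $\kappa,C>0$, depending only on $\rho$, and a smooth function $S=S[W]$
on the open set $\TT=\{m:|W|_m<\kappa\}$ with the following properties.
\begin{itemize}
\item[(a)] The turn starting at $z=m-\frac12X_S(m)$ ends at $z=m+\frac12X_S(m)$.
Its duration is between $\pi$ and $4\pi$, and during it $q$ stays within $C[W]_m$
of the circle $|y-m|=\rho$. The value $S(m)$ depends only on $W$ near this turn.
\item[(b)] The derivatives of $S-2\pi\ol W$ at $m$ of order at most $3$ are
bounded by $C|W|_m^2$. Moreover $|S|\le1/2$, $\|D^2S\|\le1/100$, and $S$ depends
continuously in $C^3$ on $W\in C^5$.
\item[(c)] $|S(m)-2\pi\ol W(m)|\le C[W]_m^2$.
\item[(d)] $\pa_aS[W+a\psi](m)|_{a=0}=\langle\nu_m,\psi\rangle:=\int\psi(q(t))\,dt$,
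where the integral is over the turn in (a).
\end{itemize}
\end{lemma}

\begin{proof}
For small $\kappa$ the map $z(0)\mapsto m=\frac12(z(0)+z(2\pi))$ is close to the
identity, so $m$ determines the turn. With $\omega$ the area form, set
\begin{equation}\label{eq:S}
S(m)=\int_0^{2\pi}\Big(H(z,\varphi)+\tfrac12\,\omega(z-m,z')\Big)d\varphi .
\end{equation}
Since $dH=\omega(z',\cdot)$, an integration by parts gives
$dS=\omega(z(2\pi)-z(0),\cdot)$. This is the first assertion of (a). The same
computation with $m$ fixed gives $\pa_aS=\int\pa_aH\,d\varphi$. As
$\pa_aH=\psi(q)/\dot\varphi$, we get (d).

The maximum $d$ of $|q-m-\rho e_\varphi|$ over the turn satisfies
$d\le C([W]_m+\kappa d)$, so $d\le C[W]_m$. Hence $|\nabla W|\le C[W]_m$ within
distance $d$ of the circle, and \eqref{eq:S} gives (c). Item (b) follows by
differentiating $X_S(m)=\int X_W(q(t))\,dt$.
\end{proof}

\subsection{The suspension}

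Write $X=X_S$ and $\zeta(\tau)=\frac12-\{\tau\}$, where $\{\tau\}$ is the
fractional part. On $\TT$ consider the time-periodic equation
\begin{equation}\label{eq:susp}
dm/d\tau=\big(\mathrm{Id}+\zeta(\tau)DX(m)\big)^{-1}X(m).
\end{equation}
Its right side differs from $X$ by at most $|X|/100$. Along a solution the point
$z=m+\zeta X(m)$ is constant between integer times. At an integer time it jumps
from $m-\frac12X$ to $m+\frac12X$. By Lemma \ref{lem:S}(a), every solution of
\eqref{eq:susp} therefore gives a trajectory of the particle, with one turn per
unit of $\tau$. We denote the time one map of \eqref{eq:susp} by $T$.

Let $\lambda$ be an open arc nearly orthogonal to $X$, parametrized by the value
of $S$. Put $A(\lambda)=\lambda\times\T$, where $\T=\R/\Z$ is the circle of
$\tau$. We give this annulus the area pulled back by
$(m,\tau)\mapsto m+\zeta(\tau)X(m)$. With respect to $dS\,d\tau$ the density is
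positive and has the form $1+\zeta(\tau)k(m)$. Since $\zeta$ has mean zero,
\begin{equation}\label{eq:area}
|A(\lambda)|=\sup_\lambda S-\inf_\lambda S .
\end{equation}
Solutions of \eqref{eq:susp} cross these annuli transversally. We call the
resulting partially defined maps between annuli \emph{holonomies}. They preserve
area, because the flow of $H$ does. ``Above'' and ``below'' in $A(\lambda)$ refer
to the ends with the larger and the smaller value of $S$.

\section{Transition near a saddle}\label{sec:saddle}

This section is deterministic. Assume that $S$ is a Morse function. Fix a smooth
vector field $\Xi$ which equals $\nabla S$ near the critical points, satisfies
$|\Xi-\nabla S|\le|\nabla S|/100$, and has no saddle connections. Such fields
exist by the Kupka--Smale theorem. The nonconstant trajectories of $\Xi$ are
called \emph{leaves}.

Let $\gamma:[0,1]\to\{S=c\}$ be a level arc. Let $\lambda_s$ be the leaf through
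$\gamma(s)$, and put $A_s=A(\lambda_s)$. We assume that
\begin{equation}\label{eq:confined}
\text{the leaves passing near $\gamma$ lie in a compact subset of $\TT$.}
\end{equation}
Each $\lambda_s$ then joins two critical points. We call $s$ \emph{special} if one
of them is a saddle $p$. The saddle is \emph{upper} if $S(p)>c$ and \emph{lower}
if $S(p)<c$. A leaf meets the level $c$ at most once, so there are finitely many
special parameters. For all other $s$ the leaf joins a minimum to a maximum. By
the holonomy from $A_s$ to $A_{s'}$ we always mean the one given by solutions
which cross the intermediate leaves in order.

\subsection{The separatrix map}

\begin{lemma}\label{lem:passage}
(a) If $[s,s']$ contains no special parameter, the holonomy is a homeomorphism of
$A_s$ onto $A_{s'}$ which preserves the ends.

(b) Let $s_0$ be special with an upper saddle $p$, let $s_-<s_0<s_+$ be close to
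$s_0$, and put $A_*=A_{s_0}$. The local stable and unstable manifolds of
$\{p\}\times\T$ cut $A_{s_-}$ and $A_{s_+}$, respectively, in circles $\Sigma^s$
and $\Sigma^u$ which are graphs over $\T$. Holonomy identifies $A_*$ with the open
annulus below $\Sigma^s$ and with the open annulus below $\Sigma^u$. The flight
time between these two annuli tends to infinity at $\Sigma^s$. The annuli above
$\Sigma^s$ and $\Sigma^u$ correspond under the flow to the annuli over the two
ascending separatrices of $p$.

For a lower saddle the same holds with the roles of the two ends exchanged.
\end{lemma}

\begin{proof}
The leaves $\lambda_t$, $s<t<s'$, fill a lens between a minimum and a maximum, and
$t$ increases along solutions. Suppose that a solution stays in the lens for all
positive, or all negative, times. By transversality it has no regular limit point,
so it converges to one of the two extrema. Choose linear coordinates there in
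which $DX=\beta J$. The linearization of \eqref{eq:susp} has angular velocity
$\beta/(1+\zeta^2\beta^2)$, so the solution winds infinitely often around the
extremum. This is impossible, since the two sides of the lens have limiting
directions. This proves (a).

In (b) the leaves with $s_0<t<s_+$ fill a lens bounded by $\lambda_{s_+}$ and by
$\lambda_{s_0}\cup\{p\}\cup\lambda^+$, where $\lambda^+$ is an ascending
separatrix of $p$. The argument above applies again, except that a solution may
now converge to $p$ in negative time. The orbit $\{p\}\times\T$ is hyperbolic. At
every time its invariant curves are tangent to the eigenvectors of $DX(p)$,
because the linearization of \eqref{eq:susp} commutes with $DX(p)$. Exactly one
local branch lies in the lens. It is unstable, and near $p$ it is transverse to
the leaves. Thus $A_{s_+}$ is the disjoint union of the image of $A_*$, a graph
$\Sigma^u$, and the image of $A(\lambda^+)$. The first of these contains the lower
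end. Reversing time gives the statement on $A_{s_-}$. Solutions starting near
$\Sigma^s$ spend a long time near $p$.
\end{proof}

\subsection{Bands}

A \emph{band} is a compact connected set $B\subset A_s$ which separates the two
ends. Let $U^-(B)$ and $U^+(B)$ be the components of its complement which contain
the lower and the upper end. We define
\[
c^-(B)=\inf_{\lambda_s}S+|U^-(B)|,\qquad c^+(B)=\sup_{\lambda_s}S-|U^+(B)| .
\]
By \eqref{eq:area} and Lemma \ref{lem:passage}, these numbers do not change under
a holonomy which is defined on all of $B$. For $\Sigma^s$ and $\Sigma^u$ both are
equal to $S(p)$.

Suppose that $0$ is not special, and let $\Gamma_0\subset A_0$ be an essential
Jordan curve. Let $E(s)\subset A_s$ be the image of the part of $\Gamma_0$ on
which the holonomy is defined, and let $B(s)$ be the closure of $E(s)$.

\begin{lemma}\label{lem:band}
If $s$ is not special and $E(s)\ne\emptyset$, then $B(s)$ is a band, and $\tau$ is
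unbounded on each component of the lift of $E(s)$ to $\lambda_s\times\R$.

At an upper saddle $p$, suppose that $B=B(s_-)$ meets $A_*$, and put $B'=B(s_+)$.
If $B\cap\Sigma^s=\emptyset$, then $B'=B\subset A_*$. Otherwise
\begin{equation}\label{eq:step}
B'=(B\cap A_*)\cup\Sigma^u,\qquad c^+(B')=S(p),\qquad
U^-(B')\subset U^-(B)\cap A_* .
\end{equation}
The symmetric statement holds at a lower saddle.
\end{lemma}

\begin{proof}
Consider any essential Jordan curve in one of the annuli. The holonomy is defined
on an open subset of it. A boundary point of this subset is lost on one of the
circles $\Sigma^s$, so the flight time tends to infinity there. Hence the image is
either an essential Jordan curve, or a union of open arcs along which the lifted
$\tau$ tends to $+\infty$ at both ends. This proves the assertion on lifts.

The rest is proved by induction over the special parameters. Let
$\Gamma_1,\Gamma_2,\dots$ be the circles $\Sigma^u$ added so far by
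\eqref{eq:step}, in order. Let $E_j$ be the holonomy image of $\Gamma_j$ in the
current annulus, so that $B=\bigcup_{j\ge0}E_j$. Call a connected set a
\emph{spiral} if it has a lift on which $\tau$ is bounded below and unbounded
above. We add the following to the inductive statement.
\begin{itemize}
\item[$(*)$] For $j\ge1$, every neighbourhood of $\Gamma_j$ contains a spiral
lying in the band and in the annulus $A_*$ of the corresponding saddle.
\end{itemize}
The case $B\cap\Sigma^s=\emptyset$ is clear, since $B$ is connected. So suppose
that $B$ meets both $A_*$ and $\Sigma^s$. We first prove $(*)$ for the new circle
$\Sigma^u$.

\emph{Case 1: $\Sigma^s\not\subset B$.} Take a thin collar below $\Sigma^s$. By
the boundary bumping theorem for continua \cite[Chapter V]{Nadler}, $B$ has a
connected subset in this collar, disjoint from $\Sigma^s$, with a limit point on
$\Sigma^s$. The set $B$ misses a segment $\tau=\mathrm{const}$ across the collar,
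so this subset has a bounded lift. The flight time is positive and unbounded on
it. Its image is therefore a spiral near $\Sigma^u$.

\emph{Case 2: $\Sigma^s\subset B$.} Let $j$ be minimal with
$E_j\cap\Sigma^s\neq\emptyset$. The range of the holonomy from the annulus of
$\Gamma_j$ is open, contains $E_j$, and misses $E_i$ for $i>j$. So
$E_j\cap\Sigma^s$ is open in $\Sigma^s$. It is then open and closed in the
one-dimensional manifold $E_j$, and $\Sigma^s$ contains a component of $E_j$. An
arc with an unbounded lift does not embed in the graph $\Sigma^s$. Hence all of
$\Gamma_j$ is carried onto $\Sigma^s$. We have $j\ge1$, since otherwise
$B=\Sigma^s$. The saddle of $\Gamma_j$ has the value
$c^\pm(\Gamma_j)=S(p)>c$, so it is upper. Its spirals are thus carried to spirals
just below $\Sigma^s$. Flight times are positive, so their images near $\Sigma^u$
are spirals too.

This proves $(*)$. A spiral meets every line $\tau=\mathrm{const}$, so $B\cap A_*$
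accumulates at every point of $\Sigma^u$. Since $A_*$ is open, $E(s_-)\cap A_*$ is
dense in $B\cap A_*$. This gives the formula for $B'$. By boundary bumping again,
each component of $B\cap A_*$ accumulates on $\Sigma^s$, so $B'$ is connected.
Finally, $U^+(B')$ is the annulus above $\Sigma^u$, and $U^-(B')$ is a connected
subset of $A_*\setminus B$ containing the lower end.
\end{proof}

\begin{corollary}\label{cor:band}
Suppose that $E(s)\neq\emptyset$ and $c^-(B(s))\le c\le c^+(B(s))$ for one
non-special $s$. Then the same holds for all larger non-special $s$.
\end{corollary}

\begin{proof}
At an upper saddle the band must meet $A_*$, since otherwise
$c^-(B)\ge S(p)>c$. By Lemma \ref{lem:band}, $c^-$ does not increase, and $c^+$
either is unchanged or becomes $S(p)>c$. Lower saddles are symmetric.
\end{proof}

\section{Gates and their gluing}\label{sec:gates}

\subsection{A split loop}

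Fix a unit vector $e$, and use positively oriented orthonormal coordinates with
first axis $e$.

\begin{proposition}\label{prop:gate}
There are $\Lambda\ge10(\rho+1)$ and $C$, independent of $e$, for which the
following holds with $R_*=4\Lambda+1+\rho$. For every small $\alpha>0$ there are
$f\in L^2$, a number $\sigma>0$, and a compact interval $I$ of positive length
centred at $0$, such that, with $h=u*f$,
\[
f=\alpha x_2\one_{D(4\Lambda)}\ \text{ outside }D(2\Lambda),\qquad
\|f\|_{L^2}+\|h\|_{C^5}\le C\alpha ,
\]
and every $W$ with $\|W-h\|_{C^5(D(3R_*))}<\sigma$ has these properties.
\begin{itemize}
\item[(G1)] In $D(7\Lambda/2)$ the function $S$ has two critical points, a saddle
$p$ and a maximum. The level set of $p$ has a loop around the maximum.
\item[(G2)] The unstable and stable branches of $\{p\}\times\T$ which start along
the loop follow it, in a thin neighbourhood, until they are again near $p$. They
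cut the annulus over a transversal to the loop in circles $\Gamma^u$ and
$\Gamma^s$. The set above $\Gamma^s$ and below $\Gamma^u$, and the set above
$\Gamma^u$ and below $\Gamma^s$, have the same area $\delta>0$.
\item[(G3)] $I\subset(S(p)-\delta,S(p))$. For $c\in I$ the set $\{S=c\}$ in
$D(7\Lambda/2)$ is a single arc. It comes from the left, passes near $p$, runs
around the outside of the loop, passes near $p$ again, and leaves to the right.
\end{itemize}
\end{proposition}

\begin{proof}
Take a smooth function $\Phi$, equal to $x_2$ outside $D(1/2)$, with exactly two
critical points: a nondegenerate maximum, and a nondegenerate saddle at level
zero. To obtain one, create a pair of critical points in $x_2$, subtract the
saddle value, translate, and rescale. The zero set of $\Phi$ runs from left to
right and has one loop. Let $\chi$ be a smooth cutoff, equal to $1$ on $D(1)$ and
supported in $D(3/2)$. For $|b|\le b_0$, with $b_0$ small, put
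\[
f_b(x)=\alpha\Lambda\,(\Phi+b\chi)(x/\Lambda)\,\one_{D(4\Lambda)}(x).
\]
Choose $\Lambda$ large and then $\alpha$ small. By Lemma \ref{lem:S}(b), the
function $S[u*f_b](\Lambda x)/(2\pi\alpha\Lambda)$ is then as $C^2$-close to
$\Phi+b\chi$ on $D(7/2)$ as we like. This gives (G1), and a value of $b$ for which
$S(p)=0$.

The field \eqref{eq:susp} differs from $X$ by $O(\alpha^2)$ in $C^1$, while $X$ is
of order $\alpha$. So for small $\alpha$ the two branches follow the loop. Take as
the transversal a gradient line ending at the maximum $p_{\max}$. By the argument
of Lemma \ref{lem:passage}, each of $\Gamma^u,\Gamma^s$ has the area
$S(p_{\max})-S(p)$ above it. Hence the two sets in (G2) have the same area
$\delta\ge0$. It is independent of the transversal, and it vanishes only if
$\Gamma^u=\Gamma^s$.

Suppose that $\Gamma^u=\Gamma^s$, so that $T$ has a homoclinic separatrix. We use
the Poincar\'e--Melnikov criterion for exact maps \cite{DR}. If the first
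variation of the generating function is $\Psi$, and
$\sum_{n\in\Z}(\Psi(T^nm)-\Psi(p))$ is not constant on the separatrix, then the
separatrix splits for small nonzero values of the parameter. Take points $m,m'$ of
the separatrix on different orbits, and consider the compactly supported
distribution
\[
\mu=\sum_{n\in\Z}\big(\nu_{T^nm}-\nu_{T^nm'}\big).
\]
By Lemma \ref{lem:S}(d), a variation $\psi$ of the potential splits the separatrix
if $\langle\mu,\psi\rangle\ne0$.

Away from the closed curve which supports $\nu_p$, the distribution $\mu$ is the
difference of the occupation measures of two different trajectories. Locally each
of them consists of finitely many arcs. If $\mu$ vanished there, the two
trajectories would share an arc in the $q$-plane. Both turn to the left and have
the same energy, so they would coincide. Hence $\mu$ and $\nu_p$ are linearly
independent.

Convolution with $u$ is injective on compactly supported distributions. So $u*\mu$
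and $u*\nu_p$ are linearly independent functions, supported in $D(2\Lambda)$.
Choose $f'\in L^2(D(2\Lambda))$ orthogonal to the second but not to the first. In
the family $f_b+tf'$ we have $\pa_bS(p)>0$, and $\pa_tS(p)=0$ at $t=0$. We can
therefore keep $S(p)=0$ by a change of $b$ of order $t^2$, and the separatrix
splits for small $t\neq0$.

In all cases we now have $S(p)=0$ and $\delta>0$. The area $\delta$ is lower
semicontinuous in the potential. A slight increase of $b$ gives $0<S(p)<\delta$.
It remains to take $I$ and $\sigma$ small.
\end{proof}

Below we fix a fine square lattice of positions $x$ and a finite set of directions
$e$. We take $I$ and $\sigma$ common to all these directions. Let $f_{x,e}$ and
$h_{x,e}$ be the translates of $f$ and $h$ by $x$. We say that $W$ \emph{has a
gate at $x$} if
\[
\|W-h_{x,e}\|_{C^5(D(x,3R_*))}<\sigma\quad\text{for some }e .
\]
The \emph{gate} itself is the part, where $S\in I$, of a fixed short segment which
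crosses the loop orthogonally far from $p$. The functions $h_{x,e}$ are distinct
and are supported in $D(x,R_*)$. So for small $\sigma$ the direction $e$ is unique
and different gates have $|x-x'|>2R_*$. Let $\OO_x$ be the open set swept by the
interior of the gate under the flow of $X$ during the times in $(0,1)$.

\subsection{Connecting two gates}

Fix a small parallelogram $\Pi_x$ centred at the saddle of $S[h_{x,e}]$, with
sides along the eigendirections. For small $\sigma$ the map $T$ is $C^1$-close on
$\Pi_x$ to a fixed hyperbolic affine map. A \emph{crossing} of $\Pi_x$ is a path in
$\Pi_x$ joining the two sides transverse to the unstable direction. The usual cone
estimates give two facts.
\begin{itemize}
\item[(F1)] For every $n$, a crossing has a subpath which stays in $\Pi_x$ for $n$
iterates and is mapped by $T^n$ to a crossing. The new crossing approaches
$W^u_{\rm loc}(p)$ uniformly as $n\to\infty$.
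\item[(F2)] Suppose that a path in $\Pi_x$ has its endpoints on opposite sides of
$W^s_{\rm loc}(p)$, at distance at least $d$ from it. Then a subpath stays in
$\Pi_x$ for $n(d)$ iterates and is mapped to a crossing.
\end{itemize}
We write $x\Rightarrow_Nx'$ \emph{within} a compact set if every crossing of
$\Pi_x$ has a subpath which stays in this set for $N$ iterates and is mapped by
$T^N$ to a crossing of $\Pi_{x'}$. Such relations can be composed, and by (F1) the
number $N$ can always be increased.

\begin{proposition}\label{prop:link}
Let $S$ be a Morse function, and let $\gamma$ be a level arc from the gate at $x$
to the gate at $x'\neq x$ which satisfies \eqref{eq:confined}. Then
$x\Rightarrow_Nx'$ for some $N$, within any compact neighbourhood in $\TT$ of the
closure of the leaves through $\gamma$ together with the discs $D(x,\Lambda)$ and
$D(x',\Lambda)$.
\end{proposition}

\begin{proof}
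The level $c$ of $\gamma$ belongs to $I$. We move the ends of $\gamma$ slightly so
that they are not special. Primes refer to the gate at $x'$. By (G3), a level line
through a gate has two special parameters at which $p$ is an upper saddle. One
comes before the gate, and its circle $\Sigma^u$ is carried to $\Gamma^u$. The
other comes after the gate, and its circle $\Sigma^s$ is the image of $\Gamma^s$.

Apply Lemma \ref{lem:band} with $\Gamma_0=\Gamma^u$. By (G2) the whole circle
arrives at the second passage near $p$, where it crosses $\Sigma^s$. By
\eqref{eq:step} and (G3), the band after this passage satisfies
\[
c^-\le S(p)-\delta<c<S(p)=c^+ .
\]
By Corollary \ref{cor:band}, $E(1)$ is nonempty and $c^+(B(1))\ge c$.

The set $E(1)$ has gone through the annulus $A_*$ of the first passage near $p'$.
It therefore lies strictly below $\Gamma'^u$. If it had no point above
$\Gamma'^s$, then $U^+(B(1))$ would contain the regions above both circles. This
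would give $c^+(B(1))\le S(p')-\delta'<c$. So some component of $E(1)$ has a point
above $\Gamma'^s$.

This component also has a point below $\Gamma'^s$. Indeed, $\Gamma'^u$ has a point
below $\Gamma'^s$. Join this point to the lower end through the region below
$\Gamma'^s$, and to the upper end through the region above $\Gamma'^u$. The
component has an unbounded lift, so it meets this path. It can do so only in the
first part of the path.

Thus $E(1)$ contains a compact arc with endpoints on opposite sides of
$\Gamma'^s$. After shortening it, we may assume that it lies in as thin a collar
of $\Gamma'^s$ as we like. Lift the arc, and follow the corresponding solutions
backward and forward to common integer times. We obtain a compact arc
$\beta\subset W^u_{\rm loc}(p)\cap\operatorname{int}\Pi_x$ and an integer $n$ such
that $T^n\beta\subset\operatorname{int}\Pi_{x'}$ has its endpoints on opposite
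sides of $W^s_{\rm loc}(p')$. The intermediate iterates lie in the leaves through
$\gamma$ or near the two loops.

By (F1), after a bounded number of iterates any crossing of $\Pi_x$ yields a path
in a small neighbourhood of $\beta$, with endpoints near those of $\beta$. Now
apply $T^n$ and then (F2).
\end{proof}

\subsection{Leading a level line into a gate}

The function $h$ is much larger than $\eps V$, but it vanishes to infinite order
at the edge of its support. The next lemma shows that the quadratic terms of $S$
cannot block a level line there. Let $g(r)$ be the radial profile of
$u*\one_{D(4\Lambda)}$. It is Lipschitz, nonincreasing for $r\ge1$, and positive
exactly for $r<4\Lambda+1$.

\begin{lemma}\label{lem:edge}
For $|m|\ge3\Lambda$ put $g_m=g(|m|-\rho)$. Then $\ol h(m)=\alpha m_2G(m)$, where
$G(m)\ge g_m^{3/2}/C$. Moreover $[h]_m\le C\alpha g_m^{9/10}$.
\end{lemma}

\begin{proof}
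Only the part $\alpha x_2\one_{D(4\Lambda)}$ of $f$ matters here. By symmetry, the
convolution of the vector field $y\one_{D(4\Lambda)}(y)$ with $\ol u$ has the form
$G(m)m$. The points $y$ which contribute at $m$ satisfy
$\langle y,m\rangle\ge|m|^2/2$. So $G(m)$ is at least half of the average of
$g(|\cdot|)$ over the circle of radius $\rho$ around $m$. This function is at
least $g_m/2$ on an arc of angle $\sqrt{g_m}/C$ around the innermost point of the
circle. This proves the first bound.

On $\{|y|\ge|m|-\rho\}$ we have $|h|\le C\alpha g_m$, and the tenth derivatives of
$h$ are $O(\alpha)$. Apply the Landau--Kolmogorov inequality
$\|\phi'\|_\infty\le C\|\phi\|_\infty^{9/10}\|\phi^{(10)}\|_\infty^{1/10}$ on the
half-lines contained in this set. This gives the second bound.
\end{proof}

\begin{lemma}\label{lem:capture}
Given $K,\eta_1>0$, choose $w>0$ small and put $r_0=w^{3/2}$. Then choose $\alpha$
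small, and finally $\eps$ small. Use coordinates with origin $x$ and first axis
$e$, and put $W=\eps V$ and $h=h_{x,e}$. Suppose that
\begin{equation}\label{eq:entry}
\|V\|_{C^5(D(x,10R_*))}\le K,\qquad
\big|y-(-R_*-\tfrac{r_0}2,0)\big|\le\tfrac{r_0}{10},\qquad
\pa_2\ol V(y)\ge\eta_1 ,
\end{equation}
and that $c=S[W](y)$ is a regular value of $S[W+h]$. Then $S[W+h]=S[W]$ outside
$D(x,R_*+r_0/8)$, and $W+h$ has a gate at $x$. The level line of $S[W+h]$ starting
at $y$ reaches this gate without leaving $D(x,2R_*)$.
\end{lemma}

\begin{proof}
The gate is present because $\eps K<\sigma$, and adding $h$ does not change $\TT$.
Near $x$ the turns for $W$ stay within $O(\eps)$ of Larmor circles. So for $m$
outside $D(x,R_*+r_0/8)$ they miss the support of $h$, and $S(m)$ is unchanged.

Consider the rectangle $y_1\le m_1\le-3\Lambda$, $|m_2|\le w$. On its left side
the function $S[W+h]=S[W]$ increases with $m_2$. Hence $y$ is the only point of
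level $c$ on that side, and the line enters the rectangle at $y$. On the sides
$m_2=\pm w$, Lemmas \ref{lem:S}(c) and \ref{lem:edge} give
\[
\pm\big(S[W+h](m)-c\big)\ \ge\ \pm2\pi\eps\big(\ol V(m)-\ol V(y)\big)-C\eps^2K^2
+\frac{\alpha w}{C}\,g_m^{3/2}-C\alpha^2g_m^{9/5}.
\]
If $\alpha$ is small compared with $w$, the last term is at most half of the
preceding one in absolute value. For $m_1\le-R_*+r_0$ and small $w$ we have
$\pm(\ol V(m)-\ol V(y))\ge\eta_1w/4$. For $m_1\ge-R_*+r_0$ we have
$|m|\le R_*-r_0/2$, so $g_m$ is bounded below independently of $\eps$. In both
cases the right side is positive for small $\eps$.

Since $c$ is a regular value, the line leaves the rectangle, and it can do so only
through the right side. We have $c=O(\eps)$, so $c\in I$. By (G3) the line
continues to the gate.
\end{proof}

\section{Level lines of the random generating function}\label{sec:random}

From now on $W=\eps V$. By the Gaussian tail bound for suprema, there is $c_0>0$
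such that a given unit square fails to lie in $\TT$ with probability at most
$Ce^{-c_0/\eps^2}$. We set
\[
\ell=\exp\big(c_0/(100\eps^2)\big),\qquad \theta=\ell^{-12},\qquad L=\ell^{15}.
\]
Then $D(100L)\subset\TT$ with probability tending to one as $\eps\to0$.

\subsection{Critical points}

Call a point \emph{$(c,t)$-critical} if $|S-c|\le t$ and $|\nabla S|\le t^{2/3}$
there.

\begin{lemma}\label{lem:sard}
(a) Almost surely $S$ is a Morse function on $\TT$.

(b) The probability that a given square of side at most $1$ lies in $\TT$ and
contains a $(c,t)$-critical point is at most $Ct^{1/3}/\eps$.

(c) Each fixed $c$ is almost surely a regular value. On the event
$D(100L)\subset\TT$, almost surely no level contains four critical points in
$D(99L)$ at mutual distances larger than $R_*$.
\end{lemma}

\begin{proof}
Near a given point, split off from $\xi$ its components along the functions
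$x_1,x_2$ restricted to a larger disc centred there. Locally this writes
$W=W'+a_1x_1+a_2x_2$, where $(a_1,a_2)$ has a density and is independent of $W'$.
From $X_S=\int X_W(q)\,dt$ we get $\pa_a\nabla S=2\pi\,\mathrm{Id}+O(\kappa)$,
which is invertible for small $\kappa$. The parametric Sard theorem gives (a).

For (b) write in the same way $W=W'+a$, where the constant $a$ has density at most
$C/\eps$. Fix $W'$. The values of $a$ for which the square lies in $\TT$ form an
interval, on which $\pa_aS\ge\pi$ and $|\pa_a\nabla S|\le C$. We may assume that
$t$ is small. Cover the square by $Cr^{-2}$ subsquares of side at most
$r=t^{1/3}$. Suppose that $m$ and $m'$ lie in one subsquare and are
$(c,t)$-critical for the values $a$ and $a'$. The trapezoid rule on the segment
$[m,m']$ gives
\[
|S_a(m')-S_a(m)|\le Cr\big(r^2+|a-a'|\big).
\]
Hence $\pi|a-a'|\le Ct+Cr|a-a'|$, and so $|a-a'|\le Ct$. The set of bad values of
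$a$ has measure at most $Ct\,r^{-2}=Ct^{1/3}$.

The first claim of (c) follows from (b). Events in squares at distance $R_*-3$ are
independent. Summing over $c\in t\Z\cap[-1,1]$, we see that the event excluded in
the second claim has probability at most $Ct^{-1}(CL^2t^{1/3}/\eps)^4$. Now let
$t\to0$.
\end{proof}

\subsection{Long level arcs cross gates}

Fix a level $c$. Call $o\in\Z^2$ \emph{regular} if
\[
\|V\|_{C^5(D(o,20R_*))}\le K\quad\text{and}\quad
|\ol V-c/(2\pi\eps)|+|\nabla\ol V|\ge\eta\ \text{ on }D(o,20R_*).
\]
Choose $K$ large and then $\eta$ small. By the proof of Lemma \ref{lem:sard}(b),
applied to $\ol V$, the probability that $o$ is not regular is then as small as we
like, uniformly in $c$ and $\eps$. These events have a fixed range of dependence.
Counting self-avoiding lattice paths, we find that the following holds outside an
event of probability $CL^2e^{-\ell/C}$.
\begin{itemize}
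\item[(R)] Every path in $D(100L)$ of diameter at least $10^{-4}\ell$ passes within
distance $1$ of at least $\ell^{1/2}$ regular points which are mutually $100R_*$
apart.
\end{itemize}

Near a regular point $o$ the function $S/(2\pi\eps)$ is $O(\eps)$-close to $\ol V$
in $C^2$. So $\{S=c\}$ is there a curve with uniformly bounded geometry, and its
length in $D(o,R_*+2)$ is at most some $C_1=C_1(K,\eta)$. By the area formula,
there is $r\in[R_*+1,R_*+2]$ such that the unit tangent of this curve has radial
component at least $1/(2C_1)$ in absolute value at every point of $\pa D(o,r)$.

Suppose that a level line comes from far away and passes within distance $1$ of
$o$. Let $y$ be its first point on $\pa D(o,r)$. Choose $e$ close to the direction
of $o-y$, and choose $x$ close to $y+(R_*+r_0/2)e$. For a suitable
$\eta_1=\eta_1(K,\eta)$, and a fine enough lattice and set of directions, we get:
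\begin{equation}\label{eq:site}
\text{the line reaches a point $y$ satisfying \eqref{eq:entry} before it enters
$D(x,R_*+r_0/8)$.}
\end{equation}
We also take the lattice so fine that each strand of $\{S=c\}$ near a regular point
contains the unique nearest point of $\{S=c\}$ to some lattice point.

The constants are thus fixed in this order: $\kappa$ and $c_0$; $\Lambda$;
$K,\eta,\eta_1$; $w$; the lattice and the directions; $\alpha$. We choose $\alpha$
so small that, in addition to the previous requirements,
\begin{equation}\label{eq:cheap}
\|f_{x,e}/\eps\|_{L^2}^2\le10^{-6}\log\ell .
\end{equation}
This condition does not involve $\eps$. After $\alpha$ we fix $I$, the
parallelograms and $\sigma$. Then we let $\eps\to0$.

\begin{proposition}\label{prop:pattern}
For each $c$, the following holds with probability at least $1-\ell^{-50}$. Every
level arc of $\{S=c\}$ in $D(60L)$ of diameter at least $\ell$ crosses a gate, and
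such an arc exists only if $|c|\le C\eps$.
\end{proposition}

\begin{proof}
The last assertion follows from (R). Put $\ell_0=\ell/1000$. For a lattice point
$v\in D(61L)$, consider the forward level line from the point of $\{S=c\}$ nearest
to $v$, provided this point is unique and within distance $1$. Let $\EE_k$ be the
event that this line exists and reaches distance $k\ell_0$ from $v$ before it
meets a gate. We claim that for $0\le k<300$
\begin{equation}\label{eq:rec}
\P(\EE_{k+1})\le\ell^{-1/3}\,\P(\EE_k)+\ell^{-900}.
\end{equation}

Consider the pairs $(x,e)$ with $k+\frac14\le|x-v|/\ell_0\le k+\frac34$. Let
$\cA_{x,e}$ be the event that the line satisfies \eqref{eq:site} and meets no gate
before $y$. On $\EE_{k+1}$ the line crosses the middle third of the annulus
$k\ell_0\le|m-v|\le(k+1)\ell_0$. If (R) holds as well, then at least $\ell^{1/2}$
of the events $\cA_{x,e}$ occur.

Let $\cA'_{x,e}$ be the image of $\cA_{x,e}$ under $\xi\mapsto\xi+f_{x,e}/\eps$.
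The Cameron--Martin formula says that
\[
\P(\cA'_{x,e})=\mathbb E\Big[\one_{\cA_{x,e}}
\exp\big(-\langle\xi,f_{x,e}/\eps\rangle-\tfrac12\|f_{x,e}/\eps\|^2\big)\Big].
\]
By \eqref{eq:cheap}, the variable $\langle\xi,f_{x,e}/\eps\rangle$ exceeds
$\frac1{20}\log\ell$ with probability at most $\ell^{-1000}$. Therefore
\[
\P(\cA_{x,e})\le\ell^{1/10}\,\P(\cA'_{x,e})+\ell^{-1000}.
\]

The shift adds $h_{x,e}$ to $W$, and almost surely $c$ remains a regular value. By
Lemma \ref{lem:capture}, the line is unchanged up to $y$ and then reaches the gate
at $x$. Gates at distance more than $5R_*$ from $x$ are not affected. So on
$\cA'_{x,e}$ the \emph{first} gate met by the line lies within $10R_*$ of $x$. It
follows that $\cA'_{x,e}\subset\EE_k$ up to a null set, and that at most $C$ of
the events $\cA'_{x,e}$ occur together. There are at most $C\ell^2$ pairs $(x,e)$.
Summing over them, we get
\[
\ell^{1/2}\,\P(\EE_{k+1})\le C\ell^{1/10}\,\P(\EE_k)+C\ell^{-998},
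\]
which implies \eqref{eq:rec}. Hence $\P(\EE_{300})\le2\ell^{-100}$.

Finally, assume (R), and take a level arc of diameter at least $\ell$ which meets
no gate. Before it gets $\ell/10$ away from its initial point, it contains the
starting point associated with some $v$. It later gets $\ell/2$ away from its
initial point, so $\EE_{300}$ holds for this $v$. There are only $C\ell^{30}$
choices of $v$.
\end{proof}

We need the same conclusion for all levels at once, and for paths which are only
approximately level.

\begin{corollary}\label{cor:P}
With probability tending to one as $\eps\to0$:
\begin{itemize}
\item[(P)] every path in $D(50L)$ of diameter at least $\ell^2$, on which $S$
oscillates by at most $\theta$, meets one of the sets $\OO_x$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $D(100L)\subset\TT$ and that the conclusion of Proposition
\ref{prop:pattern} holds for all $c\in\theta\Z\cap[-1,1]$. We may also assume that
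for no such $c$ does a disc of radius $1000\ell$ in $D(60L)$ contain $50$
$(c,2\theta)$-critical points which are mutually $\ell$ apart. Indeed, by Lemma
\ref{lem:sard}(b) and independence, this fails with probability at most
\[
CL^2\theta^{-1}\big(C\ell^2\theta^{1/3}/\eps\big)^{50}
=C\ell^{42}\big(C\ell^{-2}/\eps\big)^{50}\longrightarrow0 .
\]

On a path as in (P) we have $|S-c|\le2\theta$ for one of these levels $c$. The
path crosses $50$ annuli of width $2\ell$, spaced $10\ell$ apart, around its
initial point. One of these crossings has no $(c,2\theta)$-critical point within
distance $1$. Project it to $\{S=c\}$ along the gradient. This moves points by at
most $(2\theta)^{1/3}$, and the image contains a level arc of diameter at least
$2\ell-2$. The initial part of this arc crosses a gate, and the arc then runs
through $\OO_x$. Since $|c|\le C\eps$, it passes through the centre of a disc
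contained in $\OO_x$ whose radius does not depend on $\eps$. The original path
meets this disc.
\end{proof}

\section{Percolation of the web}\label{sec:web}

Call a gate at $x$ \emph{principal} if some level line through its interior
extends, both forward and backward, beyond distance $L/100$ from $x$. In the next
three lemmas we assume that $D(100L)\subset\TT$, that (P) holds, and that the
almost sure statements of Lemma \ref{lem:sard} hold. The probability of this tends
to one. We fix a field $\Xi$ as in Section \ref{sec:saddle}.

\begin{lemma}\label{lem:leaves}
Every leaf which meets $D(12L)$ is contained in $D(13L)$.
\end{lemma}

\begin{proof}
Near each $\OO_x$ the gradient of $S$ is bounded below independently of $\eps$. So
by (P), a piece of a leaf in $D(50L)$ on which $S$ varies by at most $\theta$ has
diameter less than $\ell^2$. The function $S$ is monotone on the leaf and
$|S|\le1/2$. Hence the leaf has diameter at most $(1+\theta^{-1})\ell^2<L$.
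\end{proof}

\begin{lemma}\label{lem:exists}
There is a principal gate in $D(L)$.
\end{lemma}

\begin{proof}
By Lebesgue's covering theorem, a continuous function on a square has a connected
subset of a level set which joins two opposite sides. Apply this to $S$ on
$[-L/2,L/2]^2$. The level sets of $S$ are locally finite graphs. By Lemma
\ref{lem:sard}(c), the critical points on this level lie in three discs of radius
$R_*$. So some level arc crosses a strip of width $L/5$. By (P), it meets a set
$\OO_x$ in the middle third of the strip. The gate at $x$ is principal.
\end{proof}

\begin{lemma}\label{lem:connect}
If $x,x'\in D(2L)$ carry principal gates, then $x\Rightarrow_Nx'$ within $D(20L)$
for some $N$.
\end{lemma}

\begin{proof}
Let $Q$ be a smooth closed disc whose boundary is within a bounded distance of
$\pa D(10L)$. We choose it so that $\pa Q$ avoids the gates and the critical
points, and so that $S|_{\pa Q}$ is a Morse function. Colour the gate at $x$ red.
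Repeatedly colour red every gate which is reached from a red gate by a level arc
in $Q$. By Lemma \ref{lem:leaves} and Proposition \ref{prop:link}, it suffices to
show that the gate at $x'$ is red.

Let $Z$ be the closure of the union of the forward level lines from red gates,
stopped at $\pa Q$. This set is compact and connected, and its diameter is at
least $L/101$. Let $F$ be the finite set formed by the critical values of $S|_Q$,
those of $S|_{\pa Q}$, and the endpoints of $I$. The gates, $\pa Q$ and
$Q\cap S^{-1}(F)$ form a finite graph. Its faces are flow boxes and annuli of
closed level lines. The set $Z$ is the union of the closed flow boxes which start
at red gates.

We make two observations.
\begin{itemize}
\item[(i)] If an edge of $\pa Z$ lies in a gate, then $Z$ is on its downstream
side. Indeed, if the upstream face belongs to $Z$, the gate is red and the
downstream face belongs to $Z$ too.
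\item[(ii)] Away from $\pa Q$, the set $\pa Z$ meets no $\OO_{x''}$. Indeed, if
$Z$ meets $\OO_{x''}$, the gate at $x''$ is red and $\OO_{x''}\subset Z$.
\end{itemize}

Suppose that the gate at $x'$ is not red. A long backward line from it, at a level
outside $F$, is disjoint from $Z$. It lies in a component $\Omega$ of
$\R^2\setminus Z$ of diameter at least $L/101$. Since $Z$ is connected, $\pa\Omega$
is traced by a single closed walk in the graph, with $Z$ on its left. This walk
meets $D(3L)$, and its diameter is at least the smaller of those of $Z$ and
$\Omega$. So it has a subwalk in $D(4L)$ of diameter at least $L/300$.

Each edge of the subwalk is level or lies in a gate. By (i), the field $X$ crosses
all its gate edges from right to left. Hence $S$ is monotone along the subwalk.
Cut it into at most $1+\theta^{-1}$ pieces on which $S$ varies by at most
$\theta$. One piece has diameter at least $\theta L/600\ge\ell^2$. By (P) it meets
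a set $\OO_{x''}$, which contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:web}]
Let $\WW$ be the set of $n\in\Z^2$ such that:
\begin{itemize}
\item $D(Ln,100L)\subset\TT$;
\item there is a principal gate in $D(Ln,L)$;
\item $x\Rightarrow_Nx'$ within $D(Ln,20L)$ for all principal gates at
$x,x'\in D(Ln,2L)$.
\end{itemize}
A disc contains finitely many gates, and $N$ may always be increased. By Lemmas
\ref{lem:exists} and \ref{lem:connect}, $\P(0\in\WW)$ is as close to one as we like
if we take first $\eps$ small and then $N$ large. We round $L$ to a multiple of the
lattice spacing, so that this probability is the same at every site. The event
$n\in\WW$ depends only on $\xi$ in $D(Ln,101L)$. The range of dependence in $n$ is
thus an absolute constant. By \cite{LSS}, a site process with a given range of
dependence dominates Bernoulli percolation with parameter $p_*$ as soon as its
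marginals are close enough to one.

Let $(n_k)$ be a sequence as in the theorem, and choose principal gates at
$x_k\in D(Ln_k,L)$. Then $x_k\Rightarrow_Nx_{k+1}$ within $D(Ln_k,20L)$. Taking
nested subpaths, we realize any finite part of this itinerary by an orbit of $T$.
By compactness there is a full orbit $(m_j)$ with $m_j\in D(Ln_k,20L)$ for
$kN\le j\le(k+1)N$. By Lemma \ref{lem:S}(a), it gives the required solution of
\eqref{eq:main}.
\end{proof}

\appendix
\section{The web of a periodically perturbed random flow}\label{sec:flows}

Let $V$ and $V'$ be independent fields satisfying \textbf{H1} and \textbf{H2} with
the same kernel. Consider the incompressible flow
\begin{equation}\label{eq:flow}
\dot z=X_V(z)+a\cos(t/\eps)\,X_{V'}(z).
\end{equation}
For $a=0$ all its trajectories are almost surely bounded, by Theorem
\ref{thm:drift}.

\begin{theorem}
For every $a\ne0$ and every sufficiently small $\eps>0$, equation \eqref{eq:flow}
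almost surely has ballistic solutions and oscillatory solutions.
\end{theorem}

\begin{proof}
In the time $\varphi=t/\eps$ the Hamiltonian is $H=W+W'\cos\varphi$, where
$W=\eps V$ and $W'=\eps aV'$. We repeat the proof of Theorem \ref{thm:web} with
$\rho=0$, $q=z$ and $\ol W=W$. All norms of the potential are now norms of the
pair $(W,W')$. Formula \eqref{eq:S} gives Lemma \ref{lem:S} as before. A variation
$\psi$ of $W'$ changes $S$ to first order by
$\int\psi(z)\cos\varphi\,d\varphi$. In Lemma \ref{lem:edge} we have simply
$G(m)\ge g_m/2$.

Only the splitting in Proposition \ref{prop:gate} needs a new argument. For the
pair $(u*f_b,0)$ the flow is autonomous and has a homoclinic solution
$z(\varphi)$. We perturb $W'$ and compare the solutions $z(\varphi)$ and
$z(\varphi+\pi)$. The difference of their Melnikov potentials is
\[
\langle\mu,\psi\rangle=2\int_{\R}\big(\psi(z(\varphi))-\psi(p)\big)
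\cos\varphi\,d\varphi .
\]
This is a nonzero compactly supported distribution. With $f'=u*\mu$ we have
$\langle\mu,u*f'\rangle=\|f'\|_{L^2}^2>0$. So $W'=s\,u*f'$ splits the loop for
small $s\neq0$, and it does not change $S(p)$ to first order. The rest of the
construction of the gate is unchanged.

In Proposition \ref{prop:pattern} we shift both white noises. The shift of the
second is $sf'/(a\eps)$, and we take $s$ so small that \eqref{eq:cheap} holds for
the pair. All other steps apply as written.
\end{proof}

\end{document}
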